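\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[A suffix criterion for Lorenz renormalizations]{Renormalization in Lorenz maps -- a suffix criterion and the classification of completely invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a renormalization of an expanding Lorenz map can be recovered from the set of points avoiding its interval if and only if neither of its two words is a suffix of the other. Cholewa and Oprocha decided this question for compositions of three basic types of renormalization. We need no such assumption, and we allow infinitely renormalizable maps. As a consequence we describe all closed completely invariant sets and all $\alpha$-limit sets, which gives correct forms of three statements of Ding. We also show that, for maps with derivative bounded below by a constant greater than one, matching creates no additional renormalizations.
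\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lorenz map} is a map $f$ of the interval $[0,1]$ with a \emph{critical point} $c\in(0,1)$ such that
\begin{enumerate}
\item both restrictions $f|_{[0,c)}$ and $f|_{(c,1]}$ are continuous and strictly increasing;
\item the one-sided limits at $c$ are $f(c_-)=1$ and $f(c_+)=0$.
\end{enumerate}
It is \emph{expanding} if, outside a finite set, it is differentiable and $\inf f'>1$. It is \emph{topologically expanding} if the preimages of $c$ are dense. The first class is contained in the second, which also contains infinitely renormalizable maps. Lorenz maps come from the geometric models of the Lorenz attractor \cite{ABS,Gu,Wi}. Hubbard and Sparrow \cite{HS} classified the topologically expanding ones by kneading invariants, and Glendinning and Sparrow \cite{GS} studied their renormalizations in the same language.

A \emph{renormalization} $g=(f^l,f^r)$, with $l,r>1$, is a Lorenz map on a subinterval $[u,v]$ which equals $f^l$ to the left of $c$ and $f^r$ to the right of $c$ (see Definition~\ref{def:pair} and Remark~\ref{rem:def}). It determines the closed set
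\[
J_g=\{x\in[0,1]:\text{ the orbit of $x$ does not meet }(u,v)\}.
\]
In the other direction, let $E\not\ni c$ be a closed set with points on both sides of $c$, and let $e_-<c<e_+$ be its points nearest to $c$. Denote by $N(U)$ the first time at which the image of an open interval $U$ contains $c$, and put
\[
R_Ef=(f^l,f^r),\qquad l=N((e_-,c)),\quad r=N((c,e_+)).
\]
We call $g$ \emph{recoverable} if $R_{J_g}f$ is defined and equal to $g$. A nonempty set $E$ is \emph{completely invariant} if $f(E)=E=f^{-1}(E)$, where $c$ counts as a preimage of both $0$ and $1$. Ding connected these notions as follows.

\begin{thm}[{\cite[Theorem~A, first part]{Ding}}]\label{thm:Ding}
If $E$ is a proper closed completely invariant set of a topologically expanding Lorenz map $f$, then $e_-$ and $e_+$ are periodic and $R_Ef$ is a renormalization of $f$.
\end{thm}

The second part of \cite[Theorem~A]{Ding} asserts that every renormalization arises in this way. Theorems~B and~C of that paper go on to describe the smallest completely invariant set and the $\alpha$-limit sets, and the correspondence was later used in \cite{Cui,DingSun}. Cholewa and Oprocha \cite{ChOp,CO} showed that all three theorems need correction. A renormalization need not be recoverable, the set $J_g$ need not be completely invariant, and neither need an $\alpha$-limit set. They settled the case of the renormalization given by a primary $n(k)$-cycle \cite[Theorem~3.5]{CO}, and they proved the following criterion. The pairs $(h,h^2)$, $(h^2,h)$ and $(h^2,h^2)$ are called \emph{basic} renormalizations of a map $h$.

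\begin{thm}[{\cite[Theorem~6.1 and Corollary~6.2]{CO}}]\label{thm:CO}
Suppose that a renormalization $g=(f^l,f^r)$ of an expanding Lorenz map $f$ is a composition of basic renormalizations. Then $g$ is recoverable if and only if $l=r$. If $l\neq r$, then either $J_g\subset\{0,1\}$, or $R_{J_g}f$ is the last map of the form $(h^2,h^2)$ in the composition.
\end{thm}

The hypothesis holds for maps of constant slope, but not in general, and a description for arbitrary Lorenz maps is left open in \cite{CO}. We give one here.

The \emph{words} of $g=(f^l,f^r)$ are the itinerary $w_-\in\{0,1\}^l$ of $(u,c)$ and the itinerary $w_+\in\{0,1\}^r$ of $(c,v)$. We say that $g$ is \emph{reduced} if neither word is a suffix of the other. If one of them is, we erase it from the end of the other, and we repeat this as long as possible. If the remaining words have lengths $l^\circ$ and $r^\circ$, we call $g^\circ=(f^{l^\circ},f^{r^\circ})$ the \emph{core} of $g$.

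\begin{thm}\label{thm:main}
Let $f$ be a topologically expanding Lorenz map.
\begin{enumerate}
\item\label{main:1} A renormalization of $f$ is recoverable if and only if it is reduced.
\item\label{main:2} Let $g$ be a renormalization. If $g^\circ=f$, then $J_g$ is $\emptyset$, $\{0\}$ or $\{1\}$. Otherwise $g^\circ$ is a renormalization, $J_g=J_{g^\circ}$ and $R_{J_g}f=g^\circ$.
\item\label{main:3} The set $J_g$ is completely invariant if and only if $g^\circ\neq f$ and $g^\circ$ has no fixed point.
\item\label{main:4} The map $E\mapsto R_Ef$ is a bijection from the proper closed completely invariant sets onto the reduced renormalizations without fixed points. Its inverse is $g\mapsto J_g$.
\item\label{main:5} The reduced renormalizations form a finite or infinite sequence $g_1,g_2,\dots$ (possibly empty), in which $g_{n+1}$ is a renormalization of $g_n$ and $J_{g_n}\subsetneq J_{g_{n+1}}$. Only the last term, if there is one, can have a fixed point.
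\end{enumerate}
\end{thm}

Since $w_-\neq w_+$, the condition $l=r$ of Theorem~\ref{thm:CO} is sufficient for every Lorenz map. It is not necessary, and no condition on $(l,r)$ alone can replace it (Example~\ref{ex:main}).

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, after the preliminaries of Section~\ref{sec:pre}. In Section~\ref{sec:alpha} we find the $\alpha$-limit set of every point and the closure of the backward orbit of the minimal cycle. It turns out that at most one $\alpha$-limit set of a given map fails to be completely invariant. Section~\ref{sec:matching} shows that for expanding maps our definition of renormalization agrees with the formally wider one used in \cite{CO}. Section~\ref{sec:basic} gives the direct argument for constant slope that is asked for in \cite[Remark~6.3]{CO}. The proofs do not depend on the results quoted above.

\section{Preliminaries}\label{sec:pre}

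Throughout, $f$ is a topologically expanding Lorenz map. Conjugation by $x\mapsto1-x$ exchanges the two sides of $c$, so we often state and prove only one of two symmetric assertions. Everything applies to Lorenz maps on other intervals after rescaling.

\subsection{Lorenz maps}
We leave $f(c)$ undefined, so an orbit stops when it reaches $c$. Points whose orbits do so are \emph{precritical}. The iterate $f^n$ is then defined outside a finite set, and on $(0,1)$ minus this set it is a local homeomorphism into $(0,1)$. We write $f^n(x_\pm)$ for its one-sided limits. If $f^n(x_+)=y$, then $f^{n+k}(x_+)=f^k(y_+)$, and likewise on the left.

For a word $w=w_0\dots w_{n-1}$, let $Z(w)$ be the set of $x\in(0,1)$ with \emph{itinerary} $w$. This means that $f^i(x)<c$ when $w_i=0$ and $f^i(x)>c$ when $w_i=1$. If nonempty, $Z(w)$ is an open interval on which $f^n$ is continuous and increasing. Its left endpoint $p$ satisfies $p=0$ or $f^i(p)=c$ for some $i<n$. An open interval $U$ lies in some $Z(w)$ with $|w|=n$ exactly when $n\leq N(U)$.

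\begin{lem}\label{lem:exp}
The following hold.
\begin{enumerate}
\item\label{exp:1} If $1\leq n\leq N(U)$, then $f^n(U)\not\subset U$.
\item\label{exp:2} If $1\leq n\leq N((p,q))$ and $f^n(p_+)\geq p$, then $f^n(x)>x$ for all $x\in(p,q)$.
\item\label{exp:3} We have $f(0)\leq f(1)$, and at most one of the inequalities $f(0)\geq c$ and $f(1)\leq c$ is true.
\end{enumerate}
\end{lem}
\begin{proof}
If $f^n(U)\subset U$ in \eqref{exp:1}, then $U$ contains no precritical point. If $f^n(x)\leq x$ in \eqref{exp:2}, then $U=(p,x)$ contradicts \eqref{exp:1}. If $f(0)>f(1)$, then $f$ is injective and its image misses $(f(1),f(0))$, so this interval contains at most one precritical point. Finally, if $f(0)\geq c\geq f(1)$, then $U=(0,c)$ and $n=2$ contradict \eqref{exp:1}.
\end{proof}

In particular $f(x)>x$ on $(0,c)$ and $f(x)<x$ on $(c,1)$. Hence only $0$ and $1$ can be fixed, and the orbit of a point of $(0,1)$ that is not precritical visits both sides of $c$.

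\subsection{Completely invariant sets}
We use the standard doubling construction (see \cite{Raith} or \cite[Section~2.1]{CO}). Replacing each precritical point $x\in(0,1)$ by two points $x_-<x_+$ gives a Cantor set $\X$ and a projection $\pi\colon\X\to[0,1]$. There is a continuous map $\hat f\colon\X\to\X$ with $\hat f(c_-)=1$, $\hat f(c_+)=0$, and $\pi\circ\hat f=f\circ\pi$ elsewhere. It is onto by Lemma~\ref{lem:exp}\eqref{exp:3}. Points that are not precritical are identified with their lifts, and they are dense in $\X$.

Formally, a nonempty set $E\subset[0,1]$ is completely invariant if $\hat E=\pi^{-1}(E)$ satisfies $\hat f(\hat E)=\hat E=\hat f^{-1}(\hat E)$. If such a set contains $0$, $c$ or $1$, then it contains all precritical points and so is dense. Therefore a nonempty closed set $E\neq[0,1]$ is completely invariant if and only if $E\cap\{0,c,1\}=\emptyset$ and
\begin{equation}\label{eq:inv}
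x\in E\iff f(x)\in E\qquad\text{for all }x\neq c.
\end{equation}

\subsection{Lorenz pairs and renormalization}

\begin{defn}\label{def:pair}
Let $l,r\geq1$, $u=f^r(c_+)$ and $v=f^l(c_-)$. We call $g=(f^l,f^r)$ a \emph{Lorenz pair} of $f$ if $u<c<v$,
\begin{equation}\label{eq:nocut}
N((u,c))\geq l,\qquad N((c,v))\geq r,
\end{equation}
and both $f^l((u,c))$ and $f^r((c,v))$ lie in $(u,v)$. We regard $g$ as a Lorenz map on $[u,v]$, with $g(u)=f^l(u_+)$ and $g(v)=f^r(v_-)$. A \emph{renormalization} is a Lorenz pair with $l,r>1$.
\end{defn}

\begin{rem}\label{rem:def}
The interval of a renormalization is proper, by Lemma~\ref{lem:exp}\eqref{exp:3}. In \cite[Definition~2.6]{CO} condition \eqref{eq:nocut} is not imposed, so an intermediate iterate could conceivably cut $(u,c)$ into pieces that a later iterate joins again. Theorem~\ref{thm:matching} shows that this never happens for expanding maps. Thus our results cover every renormalization considered in \cite{CO}. For maps that are only topologically expanding, \eqref{eq:nocut} is part of our definition.
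\end{rem}

The words $w_\pm$, the set $J_g$ and the term ``reduced'' are defined for Lorenz pairs as in the introduction. The word $w_-$ begins with $0$ and $w_+$ begins with $1$. The map $f=(f,f)$ is itself a reduced pair, with words $0$ and $1$. We put $F_g=[0,1]\setminus J_g$, and we write $\C_g$ for the set of finite concatenations of $w_-$ and $w_+$, including the empty word.

\begin{lem}\label{lem:pair}
Let $g$ be a Lorenz pair of $f$.
\begin{enumerate}
\item\label{pair:1} If $x\in(u,v)$ and $f^n(x)=c$, then the itinerary of $x$ of length $n$ belongs to $\C_g$. The map $g$ is topologically expanding.
\item\label{pair:2} A Lorenz pair of $g$ is a Lorenz pair of $f$, and its words are transformed by the substitution $0\mapsto w_-$, $1\mapsto w_+$. Conversely, a Lorenz pair of $f$ with interval in $[u,v]$ and words in $\C_g$ is a Lorenz pair of $g$. If it is reduced for $f$, then it is reduced for $g$.
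\item\label{pair:3} The set $J_g$ is closed, contains no precritical point and satisfies \eqref{eq:inv}.
\end{enumerate}
\end{lem}
\begin{proof}
A point of $(u,v)\setminus\{c\}$ follows the whole of $w_-$ or $w_+$ without meeting $c$, and then lies in $(u,v)$ again. So its $f$-orbit can reach $c$ only at a point of its $g$-orbit, which gives \eqref{pair:1}. The same observation gives \eqref{pair:2}, since a substitution takes suffixes to suffixes. It also shows that $f(F_g\setminus\{c\})\subset F_g$, while $f(J_g)\subset J_g$ is clear. Finally, $F_g$ is open and contains the precritical points because $c\in(u,v)$.
\end{proof}

\begin{lem}\label{lem:escape}
The following hold.
\begin{enumerate}
\item\label{esc:1} Let $g$ be a Lorenz pair, let $p\leq u$, and suppose that $(p,c)\subset Z(w_-)$ and $f^l(p_+)\geq p$. Then for every $x\in(p,v)$ there is $k\geq0$ such that $x\in Z(w_-^k)$ and $f^{kl}(x)\in(u,v)$.
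\item\label{esc:2} Let $p<c<q$, $l=N((p,c))$ and $r=N((c,q))$. If $f^l((p,c))$ and $f^r((c,q))$ lie in $(p,q)$, then $g=(f^l,f^r)$ is a Lorenz pair and $(u,v)\subset(p,q)\subset F_g$.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{esc:1}: By Lemma~\ref{lem:exp}\eqref{exp:2} we have $y<f^l(y)<v$ on $(p,c)$. The points $f^{kl}(x)$ cannot all lie in $(p,u]$, since they would increase to a fixed point of $f^l$. The first of them that exceeds $u$ lies in $(u,v)$.

\eqref{esc:2}: Both images contain $c$, so $p\leq u<c<v\leq q$. Lemma~\ref{lem:exp}\eqref{exp:2} gives $f^l((u,c))\subset(u,v)$, and symmetrically $f^r((c,v))\subset(u,v)$. Now apply \eqref{esc:1} on both sides of $c$.
\end{proof}

Let $h$ be a Lorenz pair on $[u,v]$ with words $w_\pm$. Using Lemma~\ref{lem:exp}\eqref{exp:3} for $h$, we see that $(h^2,h)$ is a Lorenz pair exactly when $h(u)\geq c$. Its interval is then $[u,h(v)]$ and its words are $(w_-w_+,w_+)$. Likewise $(h,h^2)$ is a Lorenz pair exactly when $h(v)\leq c$, and its words are $(w_-,w_+w_-)$. We call these two operations \emph{trivial steps}. At most one of them applies to a given $h$. They comprise the trivial and special trivial renormalizations of \cite{CO,GS}.

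\section{Results related to Theorems~\ref{thm:Ding} and~\ref{thm:CO}}\label{sec:main}

A trivial step makes one word a suffix of the other. We first show that a suffix cannot appear in any other way.

\begin{lem}\label{lem:cancel}
Let $g=(f^l,f^r)$ be a Lorenz pair with $w_-=w'w_+$. Then $h=(f^{l-r},f^r)$ is a Lorenz pair with words $(w',w_+)$, on an interval $[u,v']$ with $v'\geq v=h(v')$. Moreover $g=(h^2,h)$ and $J_g=J_h$.
\end{lem}
\begin{proof}
The word $w'$ is nonempty, since $w_-\neq w_+$. The interval $f^{l-r}((u,c))$ lies in $Z(w_+)$. Let $v'$ be its right endpoint. The left endpoint of $Z(w_+)$ is $c$, so $(c,v')\subset Z(w_+)$ and
\begin{equation}\label{eq:cancel}
f^{l-r}((u,c))\subset(c,v'),\qquad f^r((c,v'))=(u,v).
\end{equation}
The map $f^r$ increases on $Z(w_+)\supset(c,v)$, and $f^r(v_-)\leq v=f^r(v'_-)$. Hence $v\leq v'$. Now \eqref{eq:cancel} shows that $h$ is a Lorenz pair and that $g=(h^2,h)$. It also gives $(u,v)\subset(u,v')\subset F_g$, so $F_h=F_g$.
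\end{proof}

Repeated use of this lemma and its symmetric version shows that the core $g^\circ$ of any Lorenz pair $g$ is a reduced Lorenz pair, that $g$ is obtained from $g^\circ$ by trivial steps, and that
\begin{equation}\label{eq:core}
J_g=J_{g^\circ}.
\end{equation}

The words of a reduced pair form a suffix code, so their concatenations can be decoded from the right. This elementary fact from the theory of codes (see \cite{BPR}) is part \eqref{ret:1} of the next lemma. It implies that a reduced pair is a first return map.

\begin{lem}\label{lem:return}
Let $g$ be a reduced Lorenz pair.
\begin{enumerate}
\item\label{ret:1} If $A$ and $B$ are words with $B\in\C_g$ and $AB\in\C_g$, then $A\in\C_g$.
\item\label{ret:2} If $x$ and $f^n(x)$ lie in $(u,v)$, then the itinerary $A$ of $x$ of length $n$ belongs to $\C_g$.
\item\label{ret:3} If moreover $f^n(x)=x$ and $n\geq1$, then $A$ uses both $w_-$ and $w_+$. In particular $n\geq l+r$, and the orbit of $x$ meets both $(u,c)$ and $(c,v)$.
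\end{enumerate}
\end{lem}
\begin{proof}
\eqref{ret:1}: Suppose $B$ is nonempty. The last blocks of $B$ and of $AB$ are suffixes of the same word, so one is a suffix of the other, and hence they are equal. Remove this block and use induction.

\eqref{ret:2}: The map $f^n$ is a homeomorphism near $x$. Moving $x$ slightly, without changing $A$, we may assume that $f^n(x)$ is precritical. Let $B$ be the itinerary of $f^n(x)$ until it reaches $c$. Both $B$ and $AB$ belong to $\C_g$ by Lemma~\ref{lem:pair}\eqref{pair:1}, so $A\in\C_g$.

\eqref{ret:3}: By \eqref{ret:2} the point $x$ is periodic for $g$. But $g(y)>y$ on $(u,c)$ and $g(y)<y$ on $(c,v)$.
\end{proof}

Next we find the periodic points with itineraries $w_-^\infty$ and $w_+^\infty$. Such points already appear in \cite{GS,Ding}. The lemma shows that being reduced is enough for them to exist and to bound the central gap of $J_g$.

\begin{lem}\label{lem:periodic}
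Let $g\neq f$ be a reduced Lorenz pair. Then $l,r>1$, and there are points $e_-,e_+\in J_g$ such that
\[
0<e_-\leq u,\quad v\leq e_+<1,\quad f^l(e_-)=e_-,\quad f^r(e_+)=e_+,\quad (e_-,e_+)\subset F_g.
\]
Moreover $R_{J_g}f=g$, and
\begin{equation}\label{eq:ends}
0\in J_g\iff u\in J_g\iff g(u)=u,\qquad 1\in J_g\iff v\in J_g\iff g(v)=v.
\end{equation}
\end{lem}
\begin{proof}
Suppose that $l=1<r$. Then $v=1$ and $w_-=0$, so $w_+$ ends with $1$. Thus $f^{r-1}((c,1))\subset(c,1)$, contrary to Lemma~\ref{lem:exp}\eqref{exp:1}. By symmetry $l,r>1$.

Write $Z(w_-)=(p,c)$, where $p\leq u$. We claim that
\begin{equation}\label{eq:over}
f^l(p_+)<p.
\end{equation}
Assume the contrary. We choose a word $s$ with $0<|s|<l$ and a point $x\in(c,v)\cap Z(s)$ with $f^{|s|}(x)\in(p,v)$, as follows.

\textbf{Case 1.} $p=0$. Take $s=1$ and $x$ slightly larger than $c$.

\textbf{Case 2.} $p>0$. Then $f^i(p)=c$ for some $0<i<l$. Let $s$ be the suffix of $w_-$ of length $l-i$, and let $x=f^i(y)$ with $y$ slightly larger than $p$. Then $f^{l-i}(x)=f^l(y)\in(p,v)$ by our assumption.

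By Lemma~\ref{lem:escape}\eqref{esc:1}, the point $x$ returns to $(u,v)$ along an itinerary $sw_-^k$. Lemma~\ref{lem:return} gives $sw_-^k\in\C_g$ and then $s\in\C_g$. Since $|s|<l$, the word $s$ is a positive power of $w_+$. In Case~1 this contradicts $r>1$. In Case~2 it makes $w_+$ a suffix of $w_-$. This proves \eqref{eq:over}.

Since $f^l(u_+)\geq u$, it follows from \eqref{eq:over} that $p<u$ and that $f^l$ has a fixed point $e_-\in(p,u]$. As $l<l+r$, Lemma~\ref{lem:return}\eqref{ret:3} gives $e_-\in J_g$. Lemma~\ref{lem:escape}\eqref{esc:1} gives $(e_-,c)\subset F_g$. We have $(e_-,c)\subset Z(w_-)$ and $f^l((e_-,c))=(e_-,v)\ni c$, so $N((e_-,c))=l$. The point $e_+$ is obtained symmetrically, and hence $R_{J_g}f=g$.

It remains to prove \eqref{eq:ends}. On $(e_-,c)$ we have $f^l(x)>x$, so each of the conditions $u\in J_g$ and $g(u)=u$ is equivalent to $u=e_-$. If $0$ is not precritical, then $u=f^{r-1}(0)$, and \eqref{eq:inv} shows that $0\in J_g$ exactly when $u\in J_g$. If $0$ is precritical, then the sequence $f^n(c_+)$ is periodic and consists of precritical points. In that case neither $0$ nor $u$ belongs to $J_g$.
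\end{proof}

Renormalization intervals bounded by periodic points are known to be nested (cf.\ \cite{Br,MdM}). We need this in the following form.

\begin{lem}\label{lem:nested}
Let $g=(f^l,f^r)$ and $g'=(f^{l'},f^{r'})$ be distinct reduced renormalizations, and let $e_\pm$ and $e'_\pm$ be the points given by Lemma~\ref{lem:periodic}. After possibly exchanging $g$ and $g'$, we have $[e'_-,e'_+]\subset(u,v)$ and $\min\{l',r'\}\geq l+r$, and $g'$ is a reduced renormalization of $g$.
\end{lem}
\begin{proof}
The intervals $(e_-,e_+)$ and $(e'_-,e'_+)$ determine $g$ and $g'$, so they are different. We may therefore assume that one of the points $e'_\pm$ lies in $(e_-,e_+)\subset F_g$. Its periodic orbit lies in $J_{g'}$, and by Lemma~\ref{lem:return}\eqref{ret:3} it meets both $(u,c)$ and $(c,v)$. Hence $u<e'_-<e'_+<v$. By the same lemma applied to $e'_\pm$, each word of $g'$ is a concatenation that uses both $w_-$ and $w_+$. Lemma~\ref{lem:pair}\eqref{pair:2} completes the proof.
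\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{main:2} and \eqref{main:3} for every Lorenz pair $g\neq f$.

\eqref{main:2}: If $g^\circ\neq f$, use \eqref{eq:core} and Lemma~\ref{lem:periodic}. If $g^\circ=f$, then $J_g=J_f$ consists of those endpoints of $[0,1]$ that are fixed. In this case $f$ admits a trivial step, so $f(0)\geq c$ or $f(1)\leq c$, and at most one endpoint is fixed.

\eqref{main:1}: This follows from \eqref{main:2}, because $g$ is reduced exactly when $g=g^\circ$.

\eqref{main:3}: By Lemma~\ref{lem:pair}\eqref{pair:3}, the set $J_g$ is completely invariant if and only if it is nonempty and omits $0$ and $1$. This fails when $g^\circ=f$. Otherwise apply \eqref{eq:ends} to $g^\circ$, and recall that only the endpoints of its interval can be fixed.

\eqref{main:4}: By \eqref{main:1} and \eqref{main:3}, a reduced renormalization $g$ without fixed points gives a proper closed completely invariant set $J_g$ with $R_{J_g}f=g$.

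Conversely, let $E$ be a proper closed completely invariant set. We first show, following \cite[Section~3]{Ding}, that $E=J_g$ for $g=R_Ef$. The set $E$ lies in $(0,1)$ and has no precritical points, so it meets both sides of $c$. Let $e_\pm$ be its points nearest to $c$. If an open interval $U$ misses $E$, then so does $f^{N(U)}(U)\ni c$, and therefore
\begin{equation}\label{eq:gap}
f^{N(U)}(U)\subset(e_-,e_+).
\end{equation}
Taking $U=(e_-,c)$ and $U=(c,e_+)$, we see from Lemma~\ref{lem:escape}\eqref{esc:2} that $g$ is a Lorenz pair with $(u,v)\subset(e_-,e_+)\subset F_g$. Thus $E\subset J_g$, and \eqref{eq:gap} gives $(0,1)\setminus E\subset F_g$. Since $u\geq e_->0$, we have $g\neq f$ and $f(0)\neq0$. So $f(0)\in(0,1)\setminus E$, whence $0\in F_g$. Similarly $1\in F_g$, and so $E=J_g$.

Now \eqref{main:3} shows that $g^\circ\neq f$ and that $g^\circ$ has no fixed point. By \eqref{main:2} we get $g=R_Ef=R_{J_g}f=g^\circ$.

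\eqref{main:5}: Order the reduced renormalizations by $l+r$ and apply Lemma~\ref{lem:nested}. Write $[u_n,v_n]$ for the interval of $g_n$. The inclusion $J_{g_n}\subset J_{g_{n+1}}$ is strict because $J_{g_{n+1}}$ meets $(u_n,v_n)$. Suppose that $g_n(u_n)=u_n$ and that $g_{n+1}$ exists. Then $u_{n+1}=g_n^k(c_+)=u_n$ for some $k\geq1$, whereas Lemma~\ref{lem:nested} gives $u_{n+1}>u_n$. The case $g_n(v_n)=v_n$ is symmetric.
\end{proof}

The last argument also shows that a map with a fixed point has no reduced renormalization, since $u_1>0$ and $v_1<1$. We now place the remaining Lorenz pairs in the sequence.

\begin{lem}\label{lem:pass}
If $h$ is obtained from $f$ by a trivial step, then every reduced renormalization $g$ of $f$ is a reduced renormalization of $h$.
\end{lem}
\begin{proof}
Say $f(0)\geq c$, so that $h$ has interval $[0,f(1)]$ and words $01$ and $1$. No itinerary contains $00$. The word $w_-0$ is an itinerary of $e_-$, and $w_+0$ is an itinerary of points slightly larger than $c$. Hence $w_-$ and $w_+$ end with $1$ and belong to $\C_h$. Since $w_-$ ends with $1$, we have $v\leq f(1)$. By Lemma~\ref{lem:pair}\eqref{pair:2}, $g$ is a reduced Lorenz pair of $h$. It differs from $h$, which is not reduced for $f$, so Lemma~\ref{lem:periodic} shows that it is a renormalization of $h$.
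\end{proof}

\begin{cor}
The Lorenz pairs of $f$ form a single sequence, starting with $f$, in which every term is a Lorenz pair of the preceding one. In particular, every renormalizable map has a renormalization that minimizes both $l$ and $r$.
\end{cor}
\begin{proof}
Put $g_0=f$. The pairs with core $g_n$ are those obtained from $g_n$ by successive trivial steps, and at most one step is available at each stage. If $g_{n+1}$ exists, then by Lemma~\ref{lem:pass} and induction it is a renormalization of each of them. As $l+r$ grows at every step, there are then only finitely many of them.
\end{proof}

\begin{exmp}
In \cite[Example~3.9]{CO}, four renormalizations of one map define the same set $J_g$. Their words are the successive stages of the cancellation
\[
(01100101,\,100101)\to(01,\,100101)\to(01,\,1001)\to(01,\,10),
\]
so only the last one is recoverable. The renormalization $(f^3,f^2)$ of \cite[Example~3.8]{CO} gives $(010,10)\to(0,10)\to(0,1)$. Its core is $f$, so it is not recoverable.
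\end{exmp}

\begin{exmp}\label{ex:main}
Let $t\in[7,9]$. Define a Lorenz map $f$ on $[0,28]$, with $c=11$, by linear interpolation of the values
\[
\begin{array}{c|cccc|cccccc}
x&0&5&7&11_-&11_+&15&16&22&23&28\\\hline
f(x)&t&15&23&28&0&5&7&14&16&22
\end{array}
\]
All slopes are at least $7/6$, so $f$ is expanding. It acts by
\[
(7,11)\to(23,28)\to(16,22)\to(7,14),\qquad(11,15)\to(0,5)\to(t,15).
\]
By Lemma~\ref{lem:escape}\eqref{esc:2}, $g=(f^3,f^2)$ is a renormalization on $[t,14]$. Its words are $011$ and $10$, so it is recoverable, with $e_-=7$ and $e_+=15$. For $t>7$ it has no fixed point, and $J_g$ is completely invariant. Comparison with the previous example shows that $(l,r)$ does not decide recoverability. It also shows that Ding's correspondence cannot be repaired by admitting only renormalizations with $l=r$, a possibility raised after \cite[Corollary~6.2]{CO}.
\end{exmp}

\section{Results related to $\alpha$-limit sets and minimal cycles}\label{sec:alpha}

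For an open interval $U\subset(0,1)$, let $\cl{U}$ be the closure of $\pi^{-1}(U)$ in $\X$. If $n\leq N(U)$, then $\hat f^n(\cl U)=\cl{f^n(U)}$. For a Lorenz pair $g$ put
\[
W_g=\bigcup_{i=0}^{l-1}\hat f^i(\cl{(u,c)})\cup\bigcup_{i=0}^{r-1}\hat f^i(\cl{(c,v)}).
\]
Lemma~\ref{lem:exp}\eqref{exp:3} gives $g(u)\leq g(v)$, so $\hat f^l(\cl{(u,c)})\cup\hat f^r(\cl{(c,v)})=\cl{(u,v)}$. Hence the closed set $W_g$ is the whole forward orbit of $\cl{(u,v)}$, and $\hat f(W_g)=W_g$. It contains neighbourhoods of $0$ and $1$. In Lemma~\ref{lem:cancel} we have $h(u)\leq h(v')=v$, so
\[
\cl{(u,v')}=\cl{(u,v)}\cup\hat f^{l-r}(\cl{(u,c)}).
\]
It follows that $W_g=W_{g^\circ}$ for every Lorenz pair $g$.

Let $m\in\{0,1,\dots,\infty\}$ be the number of reduced renormalizations of $f$, and let $g_0=f$. Write
\[
J_n=J_{g_n},\qquad E_n=J_n\setminus\{0,1\},\qquad W_n=W_{g_n}.
\]
Then $J_0\subset J_1\subset\cdots$ and $\X=W_0\supset W_1\supset\cdots$.

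\begin{lem}\label{lem:cover}
For every open interval $U\subset(0,1)$ there are integers $n,k\geq0$, with $n\leq m$, such that
\[
U\cap J_n=\emptyset\qquad\text{and}\qquad W_n\subset\bigcup_{i=0}^k\hat f^i(\cl U).
\]
\end{lem}
\begin{proof}
Let $\Omega_j$ be the set of all points $f^i(x)$ with $x\in U$ and $i\leq j$, and let $\Omega=\bigcup_j\Omega_j$. These sets are open, and $c\in\Omega$. Let $(p,q)$ be the component of $\Omega$ containing $c$. If $V\subset\Omega$ is an open interval, then $f^{N(V)}(V)$ is an interval in $\Omega$ containing $c$, so it lies in $(p,q)$. For $V=(p,c)$ and $V=(c,q)$, Lemma~\ref{lem:escape}\eqref{esc:2} yields a Lorenz pair $g$ with $(u,v)\subset(p,q)\subset F_g$. For $V=U$ we get $U\subset F_g$. Define $n$ by $g_n=g^\circ$. Then $U\cap J_n=\emptyset$.

Some $\Omega_j$ contains a neighbourhood of $c$. A later one therefore contains $(u,u+\varepsilon)$ and $(v-\varepsilon,v)$ for some $\varepsilon>0$. The rest of $(u,v)$ is a compact subset of $\Omega$, so $(u,v)\subset\Omega_j$ for large $j$. The compact set $\bigcup_{i\leq j}\hat f^i(\cl U)$ then contains every point of $(u,v)$ that is not precritical, and so it contains $\cl{(u,v)}$. Finitely many further iterates cover $W_g=W_n$.
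\end{proof}

\begin{rem}
If $\hat f$ is transitive, then every $W_n$ equals $\X$, because it is closed and invariant and has nonempty interior. Thus Lemma~\ref{lem:cover} contains the theorem that transitive expanding Lorenz maps are strongly transitive \cite[Theorem~4.12]{CO}.
\end{rem}

The \emph{$\alpha$-limit set} of $x\in\X$ is $\alpha(x)=\bigcap_{j\geq0}\overline{\bigcup_{i\geq j}\hat f^{-i}(x)}$. The next theorem is modelled on \cite[Theorem~C]{Ding}. Two changes make that description correct: only reduced renormalizations are counted, and the endpoints are removed from $J_n$.

\begin{thm}\label{thm:alpha}
Let $f$ be a topologically expanding Lorenz map and let $x\in\X$.
\begin{enumerate}
\item\label{al:1} If $x$ belongs to every $W_n$, then $\alpha(x)=\X$.
\item\label{al:2} If $x\in W_{n-1}\setminus W_n$, then $\alpha(x)=E_n$.
\item\label{al:3} Let $n\geq1$. If $g_n$ has no fixed point, then $E_n=J_n$, and this set is the $\alpha$-limit set of a periodic point. Otherwise $n=m$ and $E_n$ is not completely invariant.
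\end{enumerate}
In particular, every proper closed completely invariant set is an $\alpha$-limit set, and at most one $\alpha$-limit set is not completely invariant.
\end{thm}
\begin{proof}
Since $\hat f(W_n)=W_n$, in Lemma~\ref{lem:cover} each point of $W_n$ belongs to $\hat f^i(\cl U)$ for infinitely many $i$. Every nonempty open subset of $\X$ contains some $\cl U$, so \eqref{al:1} follows.

\eqref{al:2}: Let $y\in E_n$. Every neighbourhood of $y$ contains a set $\cl U$ with $y\in U$. The index $n'$ which Lemma~\ref{lem:cover} assigns to $U$ satisfies $y\notin J_{n'}$, so $n'<n$ and $x\in W_{n'}$. Hence $y\in\alpha(x)$.

Now let $y\in\X\setminus E_n$. Then either $\pi(y)\in F_{g_n}$ or $y\in\{0,1\}$. In both cases some iterate of $\hat f$ maps a neighbourhood of $y$ into $W_n$, and then so do all later iterates. As $x\notin W_n$, we get $y\notin\alpha(x)$.

\eqref{al:3}: Suppose that $g_n$ has no fixed point. By \eqref{eq:ends}, $E_n=J_n$ and $J_n$ misses $[u_n,v_n]$. Every point of $W_n$ has an iterate in $\cl{(u_n,v_n)}$, so $J_n\cap W_n=\emptyset$. The periodic point $e_-\in J_n$ lies in $(u_{n-1},v_{n-1})$, by Lemmas~\ref{lem:periodic} and~\ref{lem:nested}. Thus $\alpha(e_-)=E_n$ by \eqref{al:2}.

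If $g_n$ has a fixed point, say $u_n$, then $n=m$ and $0\in J_n$. Since $u_n>0$, the point $0$ is not fixed. So $f(0)\in E_n$, while $0\notin E_n$.
\end{proof}

Let $O$ be a periodic orbit of $\hat f$ of the smallest period, and put
\[
D_O=\overline{\bigcup_{i\geq0}\hat f^{-i}(O)}.
\]
According to \cite[Theorem~B]{Ding}, this should be the smallest closed completely invariant set. In \cite[Theorem~4.5]{CO} it is shown that $\hat f^{-1}(D_O)\setminus D_O\subset\{0,1\}$. We can now identify $D_O$ in every case.

\begin{thm}\label{thm:cycle}
If $m=0$, or if $O$ contains a fixed point of $g_1$, then $D_O=\X$. In all other cases the following hold.
\begin{enumerate}
\item\label{cy:1} $D_O=E_1$ and $R_{D_O}f=g_1$.
\item\label{cy:2} $D_O$ is completely invariant if and only if $g_1$ has no fixed point. It is then contained in every closed completely invariant set.
\item\label{cy:3} Either $D_O=O$ or $D_O$ is a Cantor set.
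\end{enumerate}
\end{thm}
\begin{proof}
By periodicity $D_O=\bigcup_{x\in O}\alpha(x)$, which settles the case $m=0$. Let $m\geq1$ and $g_1=(f^l,f^r)$. By Lemma~\ref{lem:periodic}, the period $\kappa$ of $O$ is at most $\min\{l,r\}$.

We claim that $O\subset J_1$. Otherwise some $y\in O$ has $\pi(y)\in(u_1,v_1)$. Lemma~\ref{lem:return}\eqref{ret:2}, applied to nearby points that are not precritical, shows that their common itinerary of length $\kappa$ belongs to $\C_{g_1}$. So it is a single block, say $w_-$. Then $y\leq c_-$ and $\hat f^l(y)=y$. This is impossible, since $f^l(x)>x$ on $(u_1,c)$ and $f^l(c_-)>c$. The claim follows.

Consequently $O$ meets $W_1$ only if it contains $u_1$ or $v_1$. By \eqref{eq:ends} this means that $O$ contains a fixed point of $g_1$. In that case $m=1$ and $O\subset W_1$, so $D_O=\X$. In the remaining case $O\cap W_1=\emptyset$, and \eqref{cy:1} and \eqref{cy:2} follow from Theorems~\ref{thm:alpha} and~\ref{thm:main}.

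For \eqref{cy:3}, suppose that $E_1$ has an isolated point $y$. Choose an open interval $U\ni y$ with $\overline U\cap J_1=\{y\}$. The index in Lemma~\ref{lem:cover} must be $0$, so $\X=\bigcup_{i\leq k}\hat f^i(\cl U)$. Each point of $\cl U\setminus\{y\}$ eventually enters $W_1$, and so never reaches $O$. Therefore the set $B=\bigcup_i\hat f^{-i}(O)$ is contained in $\{\hat f^i(y):i\leq k\}$ and is finite. As $\hat f$ is onto and $\hat f^{-1}(B)=B$, the map $\hat f$ permutes $B$. Hence $B=O$ and $D_O=O$. If there is no isolated point, then $D_O$ is a Cantor set, being a closed subset of $\X$.
\end{proof}

\begin{exmp}
Take $t=7$ in Example~\ref{ex:main}. Then $g=g_1$ by Lemma~\ref{lem:nested}, and its only fixed point is $7$. The orbit $O=\{5,15\}$ has the smallest period. So $D_O=E_1$. This set contains $7$, so it is a Cantor set, and it is not completely invariant. Thus the exceptional case of Theorems~\ref{thm:alpha} and~\ref{thm:cycle} does occur; the phenomenon was discovered in \cite{ChOp}. This map has a recoverable renormalization but no proper closed completely invariant set.
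\end{exmp}

\section{Results related to matching}\label{sec:matching}

A Lorenz map has \emph{matching} if $f^\eta(c_-)=f^\eta(c_+)$ for some $\eta\geq1$ (see \cite{BCK}). An iterate may then be continuous on an interval on which an earlier iterate is not. Renormalizable expanding maps with matching exist \cite[Example~3.1]{CO}. We show that, even so, condition \eqref{eq:nocut} is automatic for expanding maps.

\begin{thm}\label{thm:matching}
Let $f$ be an expanding Lorenz map, let $l,r\geq1$, and suppose that $u=f^r(c_+)<c<v=f^l(c_-)$. Suppose that there are continuous strictly increasing maps $a\colon(u,c)\to(u,v)$ and $b\colon(c,v)\to(u,v)$ which agree, outside finite sets, with $f^l$ and $f^r$ respectively. Then $(f^l,f^r)$ is a Lorenz pair.
\end{thm}
\begin{proof}
Put $\lambda=\inf f'>1$. The maps $a$ and $b$ stretch lengths by at least $\lambda^l$ and $\lambda^r$. Hence $a(x)>x$, $b(x)<x$, and
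\[
\lambda^l(c-u)\leq v-a(u_+)\leq v-u,\qquad\lambda^r(v-c)\leq b(v_-)-u\leq v-u.
\]
These inequalities give $a(u_+)<b(v_-)$ and $\lambda^{-l}+\lambda^{-r}\geq1$. By the latter, only finitely many $(l,r)$ satisfy the hypotheses. Suppose that \eqref{eq:nocut} fails for some of them, and choose such a pair with $l+r$ maximal.

\textbf{Step 1.} \emph{We have $a(u_+)<c<b(v_-)$.} Suppose that $a(u_+)\geq c$, and put $v'=b(v_-)\in(c,v]$. The hypotheses hold for $(l+r,r)$ on $(u,v')$, with the maps $b\circ a$ and $b$. By maximality, $N((u,c))\geq l+r$ and $N((c,v'))\geq r$. The first inequality gives $N((a(u_+),v))\geq r$. Since $a(u_+)<v'$, the intervals $(c,v')$ and $(a(u_+),v)$ cover $(c,v)$. So \eqref{eq:nocut} holds for $(l,r)$, a contradiction. The other inequality is symmetric.

\textbf{Step 2.} \emph{The two critical orbits have a common period $M<l+r$.} By symmetry we may assume that $f^j(y)=c$ for some $y\in(u,c)$ and $0<j<l$. Put $\eta=l-j$ and $z=a(y)\in(u,v)$. Continuity of $a$ gives
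\[
f^\eta(c_-)=f^\eta(c_+)=z.
\]
On the other hand, $f^{l+r}(c_+)=a(u_+)$ differs from $f^{l+r}(c_-)=b(v_-)$. Hence $f^s(z)=c$ for some $0\leq s<l+r-\eta$. With $M=\eta+s$ we obtain $f^M(c_-)=f^M(c_+)=c$.

Let $P_\pm=\{f^n(c_\pm):n\geq0\}$. Then $f^M(x_+)=x$ for $x\in P_+$, and $f^M(x_-)=x$ for $x\in P_-$. The set $P=P_-\cup P_+$ is finite.

\textbf{Step 3.} \emph{If $x<x'$, $x\in P_+$, $x'\in P_-$ and $n\geq M$, then $f^n$ does not agree outside a finite set with an injective map on $(x,x')$.} Any point of $P$ between $x$ and $x'$ can replace one of them, so we may assume that $(x,x')\cap P=\emptyset$. By Lemma~\ref{lem:exp}\eqref{exp:1} we have $N((x,x'))<M$, since otherwise $f^M$ would map $(x,x')$ onto itself. So the points at which $f^M$ is undefined cut $(x,x')$ into at least two intervals. At each cutting point both one-sided limits of $f^M$ belong to $P$. The image of the first interval therefore starts at $x$ and ends at a point of $P$, so it contains $(x,x')$. Symmetrically, so does the image of the last interval. Thus every point of $(x,x')$ has two $f^M$-preimages in $(x,x')$, which proves the assertion.

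\textbf{Step 4.} Since $u\in P_+$, $c\in P_-$ and $a$ is injective, Step~3 gives $M>l>\eta$. So $s>0$ and $z\neq c$. Note that $z\in P_-\cap P_+$. Wherever they are defined, $a$ and $b$ map points of $P_-\cap P_+$ into $P_-\cap P_+$, because they equal both one-sided limits of $f^l$ and $f^r$.

Suppose that $z<c$. By Step~1 there is $p\in(u,c)$ with $a(p)=c$. As $a(x)>x$ and $a((u,p))\subset(u,c)$, some point $x=a^k(z)$, $k\geq0$, lies in $[p,c)$. Then $x\in P_+$, and on $(x,c)$ the map $f^{l+r}$ agrees outside a finite set with the injective map $b\circ a$. This contradicts Step~3, since $l+r>M$. If $z>c$, we iterate $b$ instead, and obtain the same contradiction with $a\circ b$ on an interval $(c,x')$ with $x'\in P_-$.
\end{proof}

\begin{rem}
Topological expansion is not enough here. Let $f$ be the rotation by an irrational angle $\theta$. Choose $r$ with $r\theta$ slightly below an integer, and then $l>N((u,c))$ with $l\theta$ slightly above an integer. Near $c$ both iterates are small translations. So the maps $a$ and $b$ exist, but \eqref{eq:nocut} fails.
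\end{rem}

\section{Basic renormalizations}\label{sec:basic}

For maps of constant slope, the hypothesis of Theorem~\ref{thm:CO} follows from the kneading theory of \cite{Glen,GS}, and \cite[Remark~6.3]{CO} asks for an argument independent of that theory. The lemmas of Section~\ref{sec:main} reduce this to a comparison of lengths, which works for two different slopes as well. The statement is close to the theorem of Cui and Ding on periodic renormalization of piecewise linear maps \cite{Cui}, whose treatment relies on \cite{Ding}. Only the proof is claimed as new.

\begin{thm}
Let $f$ be a Lorenz map which is affine on $[0,c)$ and on $(c,1]$, with slopes $s_0,s_1>1$. Then every renormalization $g=(f^l,f^r)$ of $f$ is a composition of basic renormalizations. It is recoverable if and only if $l=r$.
\end{thm}
\begin{proof}
Every Lorenz pair is obtained from its core by trivial steps, so for the first assertion we may assume that $g$ is reduced. A Lorenz pair of $f$ again has two affine branches with slopes greater than $1$. By induction on $l+r$, it is therefore enough to find a basic renormalization $h$ of $f$ such that $g=h$ or $g$ is a reduced renormalization of $h$. If $f$ admits a trivial step, Lemma~\ref{lem:pass} provides $h$.

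Otherwise $f(0)<c<f(1)$, and $c$ has preimages $z_L\in(0,c)$ and $z_R\in(c,1)$. Since $f^2((z_L,c))=(0,f(1))$, there is a $2$-periodic orbit with $z_L<P_L<c<P_R<z_R$. Lemma~\ref{lem:return}\eqref{ret:3} gives $P_L\leq u$ and $v\leq P_R$. Put $\sigma=s_0s_1$. From $f(1)-P_L=\sigma(c-P_L)$ we obtain
\begin{equation}\label{eq:len}
s_1(z_R-P_R)=c-P_L=\frac{f(1)-c}{\sigma-1}.
\end{equation}

We claim that $f(1)\leq P_R$. Suppose not. Put $x_j=P_R+\sigma^j(f(1)-P_R)$, and let $k\geq0$ be the first index with $x_k>z_R$. On $(c,z_R)$ we have $f^2(x)=P_R+\sigma(x-P_R)$, so $f^{2j+2}(c_-)=x_j$ for $j\leq k$. For $1\leq i\leq2k+2$ the number $f^i(c_-)$ is thus either greater than $P_R$ or at most $c$, and so it differs from $v$. Hence $l\geq2k+3$ and $w_-$ begins with $01(10)^k1$. The word $w_+$ begins with $10$. The slopes of $g$ therefore satisfy
\[
S_-\geq\sigma^{k+1}s_1,\qquad S_+\geq\sigma.
\]
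From $x_k>z_R$ and \eqref{eq:len} we get
\[
\sigma^ks_1>\frac{f(1)-c}{(\sigma-1)(f(1)-P_R)}>\frac1{\sigma-1}.
\]
Thus $1/S_-+1/S_+<1$. But $S_-(c-u)\leq v-u$ and $S_+(v-c)\leq v-u$ give $1/S_-+1/S_+\geq1$. This proves the claim.

Symmetrically, $f(0)\geq P_L$. Lemma~\ref{lem:escape}\eqref{esc:2}, applied to $(P_L,P_R)$, shows that $h=(f^2,f^2)$ is a renormalization. Its words are $01$ and $10$, so it is reduced. By Lemma~\ref{lem:nested}, either $g=h$ or $g$ is a reduced renormalization of $h$. This proves the first assertion.

Finally, if the last factor of a renormalization is a trivial step, then the renormalization is not reduced and $l\neq r$. Otherwise $l=r$ and it is reduced. Theorem~\ref{thm:main}\eqref{main:1} completes the proof.
\end{proof}

\end{document}
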